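# An elementary proof that s(K_k·K_2) = k − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox, Grinshpun, Liebenau, Person and Szabó proved that the smallest minimum degree of a minimal Ramsey graph for a $k$-clique with a pendant edge is $k-1$. They deduced that no connected graph other than $K_k$ is Ramsey-equivalent to $K_k$. Their construction rests on the Nešetřil–Rödl theorem and on hypergraphs of large girth and small independence number. We give a short, explicit proof of the minimum-degree theorem whose only external input is that the Ramsey number $R(k,k-1)$ is finite.

## 1. Introduction

Graphs are finite, and a *colouring* is a red/blue edge-colouring unless stated otherwise. We write $G\to H$ if every colouring of $G$ contains a monochromatic copy of $H$. Such a graph $G$ is *$H$-minimal* if no proper subgraph has this property. Let $s(H)$ be the smallest minimum degree of an $H$-minimal graph. Graphs $H$ and $H'$ are *Ramsey-equivalent* if $G\to H$ and $G\to H'$ hold for the same graphs $G$. Let $K_k\cdot K_2$ denote $K_k$ with one pendant edge.

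Burr, Erdős and Lovász [1] proved that $s(K_k)=(k-1)^2$. Szabó, Zumstein and Zürcher [10] proved that $s(K_k\cdot K_2)\ge k-1$, and asked whether $K_k$ and $K_k\cdot K_2$ are Ramsey-equivalent for large $k$. Fox, Grinshpun, Liebenau, Person and Szabó [5] answered this negatively with the following results.

**Theorem 1.** *For every $k\ge2$, we have $s(K_k\cdot K_2)=k-1$.*

**Theorem 2.** *For every $k\ge2$, a graph that is Ramsey-equivalent to $K_k$ is the disjoint union of $K_k$ and a (possibly empty) $K_k$-free graph.*

### The previous proof

The main task is to construct a gadget in which avoiding a monochromatic $K_k\cdot K_2$ is possible, but forces a specified $K_k$ to be monochromatic. The construction in [5] has three stages.

1. The theorem of Folkman [4] and Nešetřil–Rödl [8] supplies a $K_k$-free graph that is Ramsey for $K_{k-1}$.
2. The Erdős–Hajnal hypergraphs [3] upgrade this to a $K_k$-free graph in which every $\varepsilon$-fraction of the vertices spans a Ramsey graph for $K_{k-1}$.
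3. The specified clique and $k-2$ such graphs are all joined together. The result is analysed by $k-2$ rounds of colour focusing.

I know of no simpler proof in the literature. Grinshpun, Raina and Sengupta [6] follow the same scheme for a clique with an added vertex of degree two. Clemens, Liebenau and Reding [2] extend the non-equivalence of $K_k$ and $K_k\cdot K_2$ to more colours using signal senders.

### What is new

Our proof of Theorem 1 uses no $K_k$-free Ramsey graph for $K_{k-1}$, no hypergraphs, no probability and no iterated focusing. We build the gadget from cliques of order $R(k,k-1)-1$ and partition its vertices once. The definition of the Ramsey number then forces the specified clique to be monochromatic (Lemma 4). The same argument gives a short proof of the multicolour result of [2] without signal senders (Section 6).

Several ideas are borrowed. Joining a clique to an auxiliary graph, sorting vertices by their colours towards the clique, and combining $k-1$ gadgets all come from [5]. Lemma 3 is a form of the classical vertex-partition theorem [4, 9], and we prove it by adapting Zykov's construction [11]. Cliques one vertex short of a Ramsey number have served as building blocks elsewhere, for example in [7].

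Theorem 1 is proved in full, including the lower bound from [10]. Theorem 2 includes the older fact that a graph equivalent to $K_k$ must contain $K_k$. For that fact alone we quote [8], as [5] does. The separate bound in [5] on adding disjoint smaller cliques is not treated here.

### Conventions

Fix $k$. Call a colouring *good* if it has no monochromatic $K_k\cdot K_2$. An edge *leaves* a clique if exactly one of its ends is in the clique. Thus:

> A colouring is good if and only if no edge leaving a monochromatic $K_k$ has the colour of that $K_k$.

In particular, in a good colouring, distinct monochromatic copies of $K_k$ of the same colour are vertex-disjoint.

## 2. A vertex-partition lemma

In this section, copies of edge-coloured graphs are required to preserve colours. Any number of edge colours is allowed.

**Lemma 3.** *Let $Q$ be an edge-coloured complete graph and let $r\ge1$. There is an edge-coloured graph $M$ such that*

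*(i) every clique of $M$ is a copy of a subgraph of $Q$;*

*(ii) whenever $V(M)$ is partitioned into $r$ possibly empty classes, some class contains a copy of $Q$.*

*Proof.* Order the $n$ vertices of $Q$, and let $Q_j$ be the coloured clique on the first $j$ of them. For $0\le n_1,\dots,n_r\le n$, we construct a graph satisfying (i) such that, in every vertex partition $V_1,\dots,V_r$, some $V_i$ contains a copy of $Q_{n_i}$. The lemma is the case $n_1=\dots=n_r=n$.

We use induction on $\sum n_i$. If some $n_i=0$, take the graph with no vertices. Otherwise let $M_i$ be the graph for the tuple in which $n_i$ is lowered by one, and take the disjoint union of $M_1,\dots,M_r$. For every tuple $(C_1,\dots,C_r)$, where $C_i$ is a copy of $Q_{n_i-1}$ in $M_i$, add one new vertex. Join it to $C_1\cup\dots\cup C_r$, choosing the colours so that it extends each $C_i$ to a copy of $Q_{n_i}$. Every clique lies in some $M_i$ or in one of these extended copies, so (i) holds.

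Now take a partition $V_1,\dots,V_r$. By the induction hypothesis for $M_i$, either we are done, or $V_i$ contains a copy $C_i\subseteq M_i$ of $Q_{n_i-1}$. Suppose the latter holds for every $i$. The new vertex belonging to $(C_1,\dots,C_r)$ lies in some $V_j$, where it extends $C_j$ to a copy of $Q_{n_j}$. ∎

## 3. The gadget

Let $k\ge3$ and put $n=R(k,k-1)-1$. That is, $n$ is the largest integer for which $K_n$ has a colouring with no red $K_k$ and no blue $K_{k-1}$. Fix such a coloured clique $Q$. A single red edge shows that $n\ge2$. By the maximality of $n$ and the symmetry between the colours:

> **(R)** A colouring of $K_{n+1}$ with no monochromatic $K_k$ contains both a red $K_{k-1}$ and a blue $K_{k-1}$.

Let $M$ be given by Lemma 3 for $Q$ and $r=k^22^k$. The gadget $\Gamma$ consists of $M$, a disjoint $k$-clique $A$, and all edges between $A$ and $M$.

In the *standard colouring* of $\Gamma$, the graph $M$ keeps its colours from Lemma 3, the clique $A$ is red, and all edges between $A$ and $M$ are blue. By (i), $M$ has no red $K_k$ and no blue $K_{k-1}$. A red clique lies inside $A$ or inside $M$, and a blue clique has at most one vertex in $A$. Hence **$A$ is the only monochromatic $K_k$, and all edges leaving it are blue.** In particular, the standard colouring is good.

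**Lemma 4.** *In every good colouring of $\Gamma$, the clique $A$ is monochromatic.*

*Proof.* Fix a good colouring; all colours below refer to it. The red copies of $K_k$ are vertex-disjoint. We can therefore give every vertex of $\Gamma$ a label from $\{1,\dots,k\}$ so that the vertices of each red $K_k$ have distinct labels. Give every vertex a second label that does the same for the blue copies.

Classify the vertices of $M$ by their two labels and the colours of their $k$ edges to $A$. There are at most $k^22^k$ classes, so by (ii) some class contains an $n$-clique $T$. For each $x\in A$, all edges from $x$ to $T$ have the same colour, which we call $c(x)$. We claim:

> **(∗)** No monochromatic $K_k$ inside $A\cup T$ meets $T$.

Indeed, all vertices of $T$ have the same labels, so such a clique would have exactly one vertex in $T$. It would also contain some $x\in A$, and so have colour $c(x)$. The edge from $x$ to another vertex of $T$ would leave the clique and have the same colour. This proves (∗).

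Let $x,y\in A$ be distinct. The clique $T\cup\{x\}$ has $n+1$ vertices, and by (∗) it has no monochromatic $K_k$. By (R), it contains a $(k-1)$-clique $C$ of colour $c(y)$. Since $k-1\ge2$, this clique meets $T$. By (∗) again, $C\cup\{y\}$ is not monochromatic. All edges from $y$ to $T$ have colour $c(y)$, so
$$x\in C\qquad\text{and}\qquad xy\text{ does not have colour }c(y).$$
As $C$ contains both $x$ and a vertex of $T$, we also get $c(x)=c(y)$.

Thus $c$ is constant on $A$, and every edge of $A$ has the other colour. ∎

## 4. Proof of Theorem 1

For $k=2$, the graph $K_2\cdot K_2$ is a path with two edges. The star $K_{1,3}$ is minimal for it, and no minimal graph has an isolated vertex. So $s(K_2\cdot K_2)=1$. Now let $k\ge3$.

### Upper bound

Take disjoint copies $\Gamma_1,\dots,\Gamma_{k-1}$ of $\Gamma$, and choose a vertex $a_i$ in the distinguished clique $A_i$ of each. Add a new vertex $v$, and make $K=\{v,a_1,\dots,a_{k-1}\}$ a clique. Call the resulting graph $G$. The vertex $v$ has degree $k-1$.

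*The graph $G-v$ has a good colouring.* Use the standard colouring on each $\Gamma_i$, and colour the edges $a_ia_j$ blue. These edges lie in no $K_k$ of $G-v$. So the only monochromatic copies of $K_k$ are the red cliques $A_i$, and all edges leaving them are blue.

*The graph $G$ has no good colouring.* Suppose it has one. By Lemma 4, each $A_i$ is monochromatic, so all edges leaving $A_i$ have the opposite colour, say $c_i$. The edge $a_ia_j$ shows that $c_i=c_j$. Every edge of $K$ leaves some $A_i$, so $K$ is monochromatic of colour $c_1$. An edge from $a_1$ to $\Gamma_1-A_1$ also has colour $c_1$, and it leaves $K$. This is a contradiction.

Hence $G$ has a $(K_k\cdot K_2)$-minimal subgraph, and that subgraph must contain $v$. Therefore $s(K_k\cdot K_2)\le k-1$.

### Lower bound

This bound is due to [10]; we include a proof for completeness. It suffices to show that if a vertex $v$ of a graph $G$ has degree at most $k-2$, and $G-v$ has a good colouring, then so does $G$.

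Fix a good colouring of $G-v$. Call a vertex $u$ *double* if it lies in a red $k$-clique $X$ and a blue $k$-clique $Y$. Then $X\cap Y=\{u\}$, and no edge of $G-v$ can leave both $X$ and $Y$. So in $G-v$, the vertex $u$ has no neighbour outside $X\cup Y$, and no edge joins $X-u$ to $Y-u$. Consequently, each edge at $u$ lies in exactly one $K_k$ of $G-v$.

In every monochromatic $K_k$ containing a double vertex, choose one edge at such a vertex. Switch the colours of all chosen edges. Each of these cliques has exactly one edge switched, so it stops being monochromatic. No other $K_k$ changes.

Each remaining monochromatic $K_k$ had no double vertex. It was therefore disjoint from all other monochromatic copies of $K_k$, and it meets no switched edge. So the new colouring is good and has no double vertex.

Now colour each edge $vu$ blue if $u$ lies in a red $K_k$, and red otherwise. The vertex $v$ lies in no $K_k$, and no new edge has the colour of a monochromatic $K_k$ that it leaves. This is a good colouring of $G$. ∎

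## 5. Proof of Theorem 2

For $k\ge3$ we have $\Gamma\to K_k$. Indeed, a colouring with no monochromatic $K_k$ would be good, contradicting Lemma 4. For $k=2$, take $\Gamma=A=K_2$, with the standard colouring red.

Let $H$ be Ramsey-equivalent to $K_k$. The theorem of Nešetřil and Rödl [8] states that for every graph $H$ there is a graph $F\to H$ with the same clique number as $H$. By equivalence $F\to K_k$, so $H$ contains $K_k$.

Equivalence also gives $\Gamma\to H$, so the standard colouring of $\Gamma$ contains a monochromatic copy of $H$. The only monochromatic $K_k$ in that colouring is $A$, which is a component of the red graph. Hence $H$ has exactly one $K_k$, and this clique is a component of $H$. ∎

## 6. More colours

The argument of Lemma 4 shows that joining a graph to $M$ deprives it of one colour. Iterating this recovers the theorem of [2] that $K_k$ and $K_k\cdot K_2$ are not Ramsey-equivalent for any number of colours.

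**Proposition 5.** *For $k\ge3$ and $q\ge1$, there is a graph $G_q$ such that every $q$-colouring of its edges has a monochromatic $K_k$, but some $q$-colouring has no monochromatic $K_k\cdot K_2$.*

*Proof.* Take $G_1=K_k$. For $q\ge2$, let $Q$ be a largest $q$-coloured complete graph with no monochromatic $K_k$ and no $K_{k-1}$ of colour $q$. It exists by Ramsey's theorem; let $n$ be its order. Let $M$ be given by Lemma 3 for $Q$ and $r=q^{|V(G_{q-1})|}$. Form $G_q$ by adding all edges between $G_{q-1}$ and $M$.

Colour $G_{q-1}$ with colours $1,\dots,q-1$ without a monochromatic $K_k\cdot K_2$. Keep the colours on $M$, and give all edges between the two parts colour $q$. Every monochromatic $K_k$ then lies in $G_{q-1}$, and none has a pendant edge of its own colour.

Now suppose that some $q$-colouring of $G_q$ has no monochromatic $K_k$. By Lemma 3, there is an $n$-clique $T\subseteq M$ to which each vertex $x$ of $G_{q-1}$ sends a single colour $c(x)$. Let $x,y$ be distinct vertices of $G_{q-1}$. By the maximality of $n$ and the symmetry between the colours, $T\cup\{x\}$ contains a $(k-1)$-clique $C$ of colour $c(y)$.

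The set $C\cup\{y\}$ is not a monochromatic clique. So $x\in C$, which gives $c(x)=c(y)$, and $xy$ is not an edge of this colour. Thus $c$ is constant and its value does not appear on $G_{q-1}$. We have coloured $G_{q-1}$ with $q-1$ colours and no monochromatic $K_k$, a contradiction. ∎
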